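\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cr}{\operatorname{cr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Improved bounds for the crossing numbers of $K_{a,b,c}$ and $K_{n,n,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zarankiewicz's formula for the crossing number of $K_{m,n}$ was proved in 2026. Its conjectured extension to three parts, $\Cr(K_{a,b,c})=Z(a,b,c)$, remains open. We prove the following lower bounds:
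\begin{itemize}
\item[(i)] $\Cr(K_{a,b,c})\ge Z(a,b,c)-b^3c^3/(41(b+c)^2)$ for all even $a,b,c$;
\item[(ii)] $\liminf \Cr(K_{a,b,c})/Z(a,b,c)\ge 0.989$ as $\min\{a,b,c\}\to\infty$; and
\item[(iii)] $\liminf_{n\to\infty}\Cr(K_{n,n,n})/Z(n,n,n)\ge 0.99$.
\end{itemize}
The best published constant in (iii) was $0.666$, and $0.973$ for straight--line drawings. To a drawing we attach a vector bundle on the projective line. We show that the drawing can have fewer crossings than conjectured only if this bundle is unbalanced, and that an unbalanced bundle forces extra crossings in the subgraph $K_{b,c}$. No computer calculation is used.
\end{abstract}

\section{Introduction}

The {\em crossing number} $\Cr(G)$ of a graph $G$ is the least number of edge crossings in a drawing of $G$ in the plane. The subject began with Tur\'an's question about $K_{m,n}$. Put $d(r)=\floor{r/2}\floor{(r-1)/2}$. Zarankiewicz drew $K_{m,n}$ with $Z(m,n)=d(m)d(n)$ crossings, and the optimality of his drawings stayed open for some seventy years.

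De Klerk, Maharry, Pasechnik, Richter and Salazar~\cite{dKMPRS} proved $\Cr(K_{7,n})>2.1796n^2-4.5n$. They deduced that the crossing numbers of $K_{n,n}$ and $K_n$ are asymptotically at least $0.83$ times their conjectured values. Larger semidefinite programs~\cite{dKPS,BP} and flag algebras~\cite{flag} raised this constant. In September 2026, OpenAI~\cite{OAbip,OAcomplete} proved both conjectures exactly, and Schaefer and \v{S}tefankovi\v{c}~\cite{SS} extended the two formulas to the independent odd crossing number.

With two parts settled, the next case is three. Crossing numbers of complete multipartite graphs were studied by Harborth~\cite{Harborth} in 1971. For three parts the conjectured value, in the form given by Gethner {\em et al.}~\cite{Gethner}, is
\[
Z(a,b,c)=\sum\bigl(d(b)d(c)+d(a)\floor{bc/2}\bigr),
\]
where the sum runs over the three cyclic shifts of $(a,b,c)$. They exhibit straight--line drawings with this many crossings, so the question is whether
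\begin{equation}\label{conj}
\Cr(K_{a,b,c})\stackrel{?}{=}Z(a,b,c)\qquad\text{for all } a,b,c.
\end{equation}
Zarankiewicz's formula is the case $c=0$.

According to the survey~\cite{survey}, the crossing number is known when $b+c\le6$, except for $b=c=3$. Yang and Wang~\cite{YW} derived the case $c=1$ from Zarankiewicz's formula. When all parts are large, the best published bound that we know is $\Cr(K_{n,n,n})\ge0.666\,Z(n,n,n)$ for large $n$~\cite{Gethner}. Applying the exact bipartite formula to the three subgraphs $K_{n,2n}$ and averaging still gives only $2/3$.

Let $\epsilon_r\in\{0,1\}$ be the parity of $r$, and put
\[
R(a,b,c)=\tfrac1{16}\bigl(\epsilon_a(b+c)^2+\epsilon_b(c+a)^2+\epsilon_c(a+b)^2\bigr).
\]
This is zero when all parts are even. Our main result is the following.

\begin{theorem}\label{main}
For all positive integers $a,b,c$,
\[
\Cr(K_{a,b,c})\ \ge\ Z(a,b,c)-\frac{b^3c^3}{24\sqrt3\,(b+c)^2}-R(a,b,c).
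\]
\end{theorem}

Here $24\sqrt3>41.5$. The middle term does not involve $a$, so one takes $a$ to be the largest part. We do not prove (\ref{conj}) in full, but the gap that remains for $K_{n,n,n}$ is at most one percent asymptotically.

The proof goes as follows. Let $A,B,C$ be the parts, and let $H$ be the subgraph on $B\cup C$. As in~\cite{OAbip}, each vertex of $A$ gives two subspaces of a vector space $W$, and these control the crossings among the edges at $A$. We realize $W$ as a fibre of a vector bundle on $\PP^1$. The number of crossings between $H$ and the edges at one vertex of $A$ is then bounded in terms of the degree of a subsheaf (Lemma~\ref{lower}). If the bundle were trivial, the conjectured leading term would follow. We estimate how far it is from trivial by degenerating it into bundles that belong to the bipartite problem for $H$ (Proposition~\ref{imbalance}).

Three ingredients come from~\cite{OAbip}: the use of signed intersections, an idea that goes back to Tutte~\cite{Tutte}, and Lemmas~\ref{stars} and~\ref{subspaces}, which are variants of the rank detector and the subspace inequality of that paper. We prove both lemmas in the form we need. The bundle attached to $H$ and its degeneration are the new steps.

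Section~\ref{setup} constructs the bundle and derives a lower bound from it. Section~\ref{bound} estimates its imbalance and completes the proof of Theorem~\ref{main}. Section~\ref{consequences} gives the asymptotic ratios and some exact values.

\section{A vector bundle yielding a lower bound for $\Cr(K_{a,b,c})$}\label{setup}

The aim of this section is Lemma~\ref{lower}. Until Section~\ref{blowup} we assume that $b=2\beta$ and $c=2\gamma$ are even and at least $4$. Put $s=\beta+\gamma$, $n=a+b+c$ and $Q=B\cup C$. Constants implied by $O(\cdot)$ are absolute.

Fix a drawing $\dd$ of $K_{a,b,c}$ in which adjacent edges do not cross; optimal drawings have this property. Let $\Cr_{AA}$, $\Cr_{AH}$ and $\Cr_{HH}$ count the crossings that involve zero, one and two edges of $H$, respectively.

\subsection{Pairs of stars}

A {\em chain} is a complex linear combination of directed edges, with $uv=-vu$. It is a {\em cycle} if its net outflow at every vertex is zero. There is a bilinear form $J$ on chains with the following properties~\cite[Section~3]{SS}.
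\begin{itemize}
\item[(J1)] $J$ vanishes on every pair of cycles.
\item[(J2)] $J(e,f)=0$ if the edges $e,f$ have no common end and do not cross.
\item[(J3)] The neighbours of each vertex $v$ have a linear order $\preceq$ such that $J(vu,vw)$ is $1$ if $u\preceq w$, and $0$ otherwise.
\end{itemize}
The form counts signed intersections between two slightly displaced copies of $\dd$, and $\preceq$ is the rotation at $v$ cut open.

Let $T$ be a set of $2r$ vertices, labelled by distinct numbers $t_w\in\CC$. The Lagrange weights $\lambda_w=\prod_{w'\ne w}(t_w-t_{w'})^{-1}$ satisfy
\begin{equation}\label{lagrange}
\sum_{w\in T}\lambda_w f(t_w)=0\qquad\text{if }\deg f\le 2r-2.
\end{equation}
Choose square roots of the weights, and define the $r$--dimensional space
\[
U_T=\bigl\{(\sqrt{\lambda_w}\,g(t_w))_{w\in T} : \deg g<r\bigr\}\subset\CC^T .
\]
We view an element $F$ of $(\text{polynomials})\otimes U_T$ as a family of polynomials $F_w$, $w\in T$. By (\ref{lagrange}), any two such elements satisfy
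\begin{equation}\label{isotropic}
\sum_{w\in T}F_wG_w=0 .
\end{equation}

Now let $x_u$ ($u\in T$) be distinct numbers. Let $\kappa_u$ be nonzero numbers with $\sum_u\kappa_uf(x_u)=0$ whenever $\deg f\le 2r-2$. For vertices $v,v'$ adjacent to all of $T$, and $F,G\in\CC[x]\otimes U_T$ with $\deg F+\deg G\le 2r-2$, put
\[
\Omega_{vv'}(F,G)=\sum_{u,w\in T}J(vu,v'w)\,\kappa_u\,F_w(x_u)\,G_w(x_u).
\]
Let $\Cr_T(v,v')$ be the number of crossings between the edges from $v$ to $T$ and those from $v'$ to $T$.

\begin{lemma}\label{stars}
Let $v,v',o$ be adjacent to all of $T$.
\begin{itemize}
\item[(a)] If $v\ne v'$, then $\Omega_{vv'}$ is a sum of at most $\Cr_T(v,v')+2r$ forms of rank one.
\item[(b)] $\Omega_{vv}$ is nondegenerate on the elements of degree less than $r$.
\item[(c)] $\Omega_{vv'}=\Omega_{vo}+\Omega_{ov'}-\Omega_{oo}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (J2). For (c), note that $\sum_u\kappa_uf(x_u)(vu-ou)$ is a cycle when $\deg f\le2r-2$, and that $\sum_w c_w(v'w-ow)$ is a cycle when $\sum_w c_w=0$. Now use (\ref{isotropic}) and (J1).

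For (b), number $T$ as $1,\dots,2r$ in the order given by (J3). By (\ref{isotropic}) we may subtract $1$ from $J(vu,vw)$ for all $u\le r$ and all $w$. The nonzero coefficients are then those at the $r^2$ pairs $(u,w)$ with $w<u\le r$ or $r<u\le w$. It suffices to show that a polynomial $f(x,t)$ of degree less than $r$ in each variable is zero if it vanishes at the corresponding points $(x_u,t_w)$.

Call an array with nested rows of lengths $j,j-1,\dots,1$ a staircase of order $j$. Our points form two staircases, with no common row or column, whose orders sum to $2r-1$. We show by induction on $r$ that any such configuration forces $f=0$. This is clear for $r=1$. For $r>1$, one staircase has order at least $r$. Its longest row gives a factor $x-x_u$ of $f$. The other points of its longest column, at least $r-1$ in number, give a factor $t-t_w$ of the quotient. After both divisions we have a polynomial of degree less than $r-1$ in each variable. It vanishes on two staircases whose orders sum to $2r-3$, so it is zero.
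\end{proof}

\subsection{Bundles on the projective line}

We recall some standard facts; see~\cite{Hartshorne,OSS}. Every vector bundle $\cW$ on $\PP^1$ is a direct sum $\cO(e_1)\oplus\dots\oplus\cO(e_N)$ with $e_1\ge\dots\ge e_N$. We call $(e_i)$ its {\em type}, and we call $\|\cW\|^2=\sum e_i^2$ its {\em imbalance}. Checking on line bundles gives
\begin{align}
\sum_i|e_i|&=h^0(\cW(-1))+h^1(\cW(-1)),\label{l1}\\
\|\cW\|^2&=\sum_i|e_i|+2\sum_{j\ge1}\bigl(h^0(\cW(-1-j))+h^1(\cW(-1+j))\bigr).\nonumber
\end{align}
Hence the imbalance is upper semicontinuous in algebraic families. Also, the imbalance of an extension is at most the sum of the imbalances of its two terms.

Let $\cF_i$ be the sum of the first $i$ summands, and put $e_{N+1}=0$. For a subsheaf $\cY\subset\cW$, each quotient $(\cY\cap\cF_i)/(\cY\cap\cF_{i-1})$ embeds in $\cO(e_i)$. Summing by parts, we get
\begin{equation}\label{subsheaf}
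\deg\cY\le\sum_{i=1}^N(e_i-e_{i+1})\rank(\cY\cap\cF_i).
\end{equation}

Let $Y_1,\dots,Y_k$ be subspaces of an $N$--dimensional space $W$, and let $\tau_1,\dots,\tau_k\in\CC$ be distinct. The {\em residue bundle} $\cE$ of these data is defined as follows. Its local sections are the $W$--valued rational functions whose only poles are simple poles at the points $\tau_v$, with residue in $Y_v$. Since $W\otimes\cO\subset\cE\subset W\otimes\cO(k)$, its type $(\mu_i)$ satisfies $0\le\mu_i\le k$.

\begin{lemma}\label{subspaces}
\begin{itemize}
\item[(a)] Every $i$--dimensional subspace $L\subset W$ satisfies $\sum_v\dim(L\cap Y_v)\le\mu_1+\dots+\mu_i$, with equality for $L=W$.
\item[(b)] If $X_1,\dots,X_k$ are subspaces with $X_v\cap Y_v=0$ for all $v$, then
\[
\sum_{v,v'}\dim(X_v\cap Y_{v'})\le\frac{k^2N}{4}-\sum_i\Bigl(\mu_i-\frac k2\Bigr)^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The sections with values in $L$ form a subbundle $\cE_L$ of degree $\sum_v\dim(L\cap Y_v)$. So (a) follows from (\ref{subsheaf}).

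For (b), let $\cF_i$ be the sum of the first $i$ summands of $\cE$, and let $n_{v,i}$ be the rank of the subbundle $\cE_{X_v}\cap\cF_i$. On the fibre at $\tau_v$, the inclusion $\cE\to W\otimes\cO(k)$ is the residue map. It kills the fibre of $\cE_{X_v}$, because $X_v\cap Y_v=0$. A nonzero maximal minor of $\cF_i\to W\otimes\cO(k)$ therefore vanishes to order at least $n_{v,i}$ at $\tau_v$. This minor is a section of $\cO(ik-\mu_1-\dots-\mu_i)$, so $\sum_vn_{v,i}\le\sum_{j\le i}(k-\mu_j)$. All coefficients $\mu_i-\mu_{i+1}$ in (\ref{subsheaf}) are nonnegative. Hence $\sum_v\deg\cE_{X_v}\le\sum_i\mu_i(k-\mu_i)$, which is (b).
\end{proof}

We shall apply (b) twice, with the subspaces indexed by $k$ vertices adjacent to a set $T$ of size $2r$. Both times $N=2r^2$, and $\dim(X_v\cap Y_{v'})\ge r^2-3r-\Cr_T(v,v')$ for $v\neq v'$. Summing over the pairs then gives
\begin{equation}\label{excess}
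\sum_{\{v,v'\}}\Cr_T(v,v')\ \ge\ \frac{k^2r^2}{4}+\frac12\sum_i\Bigl(\mu_i-\frac k2\Bigr)^2-O(n^3).
\end{equation}

\subsection{The bundle of a drawing}

Label $B$ by distinct numbers $y_v$, and $C$ by distinct nonzero numbers $z_u$. Let $\lambda_v$ and $\lambda_u$ be the Lagrange weights within $B$ and within $C$. We regard $U_B$ and $U_C$, formed with these labels, as subspaces of $\CC^Q$. We identify the edge $uv$ of $H$ with the grid point $(y_v,z_u)$. A function $f$ on the grid gives the chain
\[
\zeta(f)=\sum_{u\in C,\ v\in B}\lambda_u\lambda_v f(y_v,z_u)\,uv .
\]
By (\ref{lagrange}), this is a cycle if $f$ is a polynomial of bidegree at most $(b-2,c-2)$.

Let $U$ be a subspace of $\CC^Q$. For $k=(k_1,k_2)\in\mathbb Z^2$, let $P_k$ be the tensor product of $U$ with the polynomials in $y,z$ of bidegree at most $(\beta-1+k_1,\gamma-1+k_2)$. Fix a vertex $o\in A$, and put
\[
\Phi(F,G)=\sum_{w\in Q}J\bigl(\zeta(F_wG_w),\,ow\bigr)\qquad(F\in P_k,\ G\in P_{-k}).
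\]
This defines a linear map $\Phi_k:P_k\to P_{-k}^*$.

A {\em family} of degree $M$ and bidegree $\delta$ is a polynomial $\ell(y,z)$ of bidegree at most $\delta$ whose coefficients are sections of $\cO(M)$ with no common zero on $\PP^1$. Given a family, consider the complex
\begin{equation}\label{monad}
P_{k-\delta}\otimes\cO\ \longrightarrow\ \bigl(P_k\otimes\cO(M)\bigr)\oplus\bigl(P_{\delta-k}^*\otimes\cO\bigr)\ \longrightarrow\ P_{-k}^*\otimes\cO(M),
\end{equation}
with maps $F'\mapsto(\ell F',\Phi(F',\cdot))$ and $(F,\psi)\mapsto\psi(\ell\,\cdot)-\Phi(F,\cdot)$. It is the mapping cone of multiplication by $\ell$, from the two--term complex $\Phi_{k-\delta}$ to the two--term complex $\Phi_k$.

On every fibre the first map is injective and the second is surjective. So the middle cohomology is a vector bundle $\cW_k(\ell,U)$, which varies algebraically with $\ell$ and $U$. We omit $k$ when $k=0$. The bundle $\cW(\ell,U)$ has degree zero.

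Call a polynomial $g(y)z-h(y)$ of bidegree $(1,1)$ {\em general} if $g$ and $h$ are linearly independent, and its zero set meets the $2s$ lines $y=y_v$ and $z=z_u$ in $2s$ distinct points of $\CC^2$. This is a nonempty open condition. A general polynomial vanishes at no grid point.

\begin{lemma}\label{lower}
Let $U=U_Q$, formed with any distinct labels on $Q$. Let $\ell$ be a family of degree $M\ge1$ and bidegree $(1,1)$ that has a general member. Define $\eta\ge0$ by $\|\cW(\ell,U)\|^2=2M^2\eta^2$. Then there is $\xi\ge0$ such that
\[
\Cr_{AA}\ge\frac{a^2(b+c)^2}{16}+\xi^2-O(n^3),\qquad
\Cr_{AH}\ge\frac{abc(b+c)}{8}-2\xi\eta-O(n^3).
\]
\end{lemma}

\begin{proof}
Let $\ell_0=g(y)z-h(y)$ be a general member of the family. Let $W$ be the fibre of $\cW=\cW(\ell,U)$ at the corresponding point of $\PP^1$. Its dimension is $\dim P_{(1,1)}-\dim P_{(-1,-1)}=2s^2$.

For a polynomial $f$ in a space of bidegree $(i,j)$, write $\bar f=g^jf(y,h/g)$. This operation respects products. It identifies the polynomials of bidegree at most $(i,j)$, modulo $\ell_0$, with the polynomials in $y$ of degree at most $i+j$. For $u\in Q$, let $x_u$ be the $y$--coordinate of the point where the line of $u$ meets the curve $\ell_0=0$. These numbers are distinct.

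Let $f$ have bidegree at most $(b-1,c-1)$. The net outflow of $\zeta(f/\ell_0)$ at $u\in Q$ is a nonzero linear functional of the restriction of $f$ to the line of $u$. By (\ref{lagrange}), this functional vanishes on the multiples of $\ell_0$. So it equals $\kappa_u\bar f(x_u)$ for some $\kappa_u\ne0$. The outflows sum to zero, so the numbers $x_u,\kappa_u$ define forms $\Omega_{vv'}$ as in Lemma~\ref{stars}, with $T=Q$. Moreover, for each $v\in A$ the chain
\[
\zeta_v(f)=\zeta(f/\ell_0)+\sum_{u\in Q}\kappa_u\bar f(x_u)\,vu
\]
is a cycle.

For $v\in A$, $F\in P_0$ and $G\in P_{(1,1)}$, put
\begin{align*}
\psi_v(F)(G)&=\sum_{w\in Q}J\bigl(\zeta(F_wG_w/\ell_0),\,vw\bigr),\\
\chi_v(F)(G)&=\sum_{w\in Q}J\bigl(\zeta_v(F_wG_w),\,ow\bigr).
\end{align*}
By (\ref{isotropic}) and (J1), the vertex $o$ in the definitions of $\Phi$ and $\chi_v$ may be replaced by any other vertex of $A$. This has two consequences. First, $F\mapsto(F,\chi_v(F))$ and $F\mapsto(F,\psi_v(F))$ induce embeddings of $P_0/\ell_0P_{(-1,-1)}$ in $W$. Call their images $X_v$ and $Y_v$; they have dimension $s(s-1)$. Second,
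\[
\chi_v(F)(G)-\psi_{v'}(F)(G)=\Omega_{vv'}(\bar F,\bar G).
\]
Here $\bar F$ and $\bar G$ range over all elements of degree at most $s-2$ and $s$, respectively. By Lemma~\ref{stars}, we have $X_v\cap Y_v=0$, and $\dim(X_v\cap Y_{v'})\ge s^2-3s-\Cr_Q(v,v')$ for $v\ne v'$.

Let $(\mu_i)$ be the type of a residue bundle of the subspaces $Y_v$, and put $\xi^2=\frac12\sum_i(\mu_i-a/2)^2$. The first inequality of the lemma is now (\ref{excess}).

For the second, let $\Gamma_v$ be the set of pairs $(e,w)$ with $e$ an edge of $H$, $w\in Q$ and $J(e,vw)\ne0$. By (J2),
\[
\sum_{v\in A}|\Gamma_v|\le\Cr_{AH}+2abc .
\]
Let $\cQ$ be the cokernel of $\ell:P_{(-1,-1)}\otimes\cO\to P_0\otimes\cO(M)$. It is a bundle of degree $M\beta\gamma s$. For $(e,w)\in\Gamma_v$, the evaluation $F\mapsto F_w(e)$ maps $\cQ$ to $\cO(M)/\ell(e)\cO$, a sheaf of length $M$. The common kernel $\cY_v$ of these maps satisfies
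\[
\deg\cY_v\ge M\bigl(\beta\gamma s-|\Gamma_v|\bigr).
\]
Replace $\ell_0$ by $\ell$ in the definition of $\psi_v$. Then $\psi_v(F)(G)$ is a linear combination of the quotients $F_w(e)G_w(e)/\ell(e)$ with $(e,w)\in\Gamma_v$, so it has no poles when $F$ is a section of $\cY_v$. Thus $F\mapsto(F,\psi_v(F))$ embeds $\cY_v$ in $\cW$. Near our chosen point the image is a subbundle, with fibre $Y_v$.

Let $(e_i)$ be the type of $\cW$, and let $L_i\subset W$ be the fibre of the sum $\cF_i$ of its first $i$ summands. Then $\rank(\cY_v\cap\cF_i)\le\dim(Y_v\cap L_i)$, with equality for the last index. Apply (\ref{subsheaf}) and Lemma~\ref{subspaces}(a). Only the last coefficient in (\ref{subsheaf}) can be negative, and for that index both estimates are equalities. Since $\sum e_i=0$, we obtain
\[
\sum_{v\in A}\deg\cY_v\le\sum_ie_i\mu_i=\sum_ie_i\Bigl(\mu_i-\frac a2\Bigr)\le2M\xi\eta .
\]
Hence $\sum_v|\Gamma_v|\ge a\beta\gamma s-2\xi\eta$. As $a\beta\gamma s=abc(b+c)/8$, the proof is complete.
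\end{proof}

\section{Finding an upper bound for the imbalance}\label{bound}

Lemma~\ref{lower} leaves us free to choose the family and the labels on $Q$. We now choose them so that $\eta$ is controlled by the crossings inside $H$.

\begin{proposition}\label{imbalance}
The family and the labels in Lemma~\ref{lower} can be chosen so that, for some $\sigma\in[0,1]$,
\begin{align*}
\Cr_{HH}&\ge\frac{b^2c^2}{16}(1+\sigma^2)-O(n^3),\\
\eta^2&\le\frac{b^2c^2}{16}\,\sigma^2\Bigl(\frac{b}{b+\sigma c}+\frac{c}{c+\sigma b}\Bigr)+O(n^3).
\end{align*}
\end{proposition}

The proof occupies Sections~\ref{zpencil}--\ref{separate}. In the first three of these, $U=U_B$. We write $\tau$ for the coordinate on $\PP^1$, and we view sections of $\cO(M)$ as functions with a pole of order at most $M$ at infinity.

\subsection{Lines parallel to the $y$--axis}\label{zpencil}

Consider the family $z-\tau$, of degree $1$ and bidegree $(0,1)$. Let $V$ be the tensor product of $U_B$ with the polynomials in $y$ of degree less than $\beta$, so that $\dim V=\beta^2$. Apply Lemma~\ref{stars} with $T=B$, $x_v=y_v$ and $\kappa_v=\lambda_v$, and regard the resulting forms as maps $V\to V^*$. Viewing $F$ and $G$ as $V$--valued polynomials in $z$, we have
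\[
\Phi(F,G)=\sum_{u\in C}\lambda_u\,\Omega_{uo}\bigl(F(z_u),G(z_u)\bigr).
\]
For $u\in C$, let $Y_u$ and $X_u$ be the graphs in $V\oplus V^*$ of $\Omega_{uo}$ and of $\Omega_{oo}-\Omega_{ou}$. By Lemma~\ref{stars}(c), $Y_u\cap X_{u'}$ is isomorphic to the kernel of $\Omega_{uu'}$. So (\ref{excess}) applies, with $k=c$ and $r=\beta$. Let $\cE$ be the residue bundle of the subspaces $Y_u$ at the points $z_u$.

We claim that $\cW(z-\tau,U_B)\cong\cE(-\gamma)$. Let $(F,\psi)$ represent a local section of the former. Away from the points $z_u$, the functional
\[
G\ \longmapsto\ \psi(G)-\sum_{u\in C}\lambda_u\,\frac{\Omega_{uo}(F(z_u),G(z_u))}{z_u-\tau}
\]
vanishes on the multiples of $z-\tau$. It therefore equals $\phi(G(\tau))$ for a unique $V^*$--valued function $\phi$. Send $(F,\psi)$ to the pair
\[
\Bigl(\frac{F(\tau)}{\prod_{u\in C}(\tau-z_u)},\ \phi\Bigr).
\]
This map is well defined on $\cW(z-\tau,U_B)$ and is injective on a generic fibre. Taking $G$ constant in $z$ shows that the pair has at most a simple pole at $z_u$, with residue $\lambda_u(F(z_u),\Omega_{uo}F(z_u))\in Y_u$. At infinity the coefficients of $F$ are $O(\tau)$ and $\psi$ is bounded. Hence the first entry is $O(\tau^{-\gamma})$, and taking $G\in z^\gamma V$ shows the same for $\phi$. We have thus embedded $\cW(z-\tau,U_B)$ in $\cE(-\gamma)$. Both bundles have rank $2\beta^2$ and degree zero, which proves the claim.

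Let $(e_i)$ be the type of $\cW(z-\tau,U_B)$. By the claim, $e_i=\mu_i-\gamma\in[-\gamma,\gamma]$, where $(\mu_i)$ is the type of $\cE$. So there is $\sigma_B\in[0,1]$ with $\sum e_i^2=2\beta^2\gamma^2\sigma_B^2$, and (\ref{excess}) reads
\begin{equation}\label{sigmaB}
\Cr_{HH}\ge\beta^2\gamma^2(1+\sigma_B^2)-O(n^3).
\end{equation}

\subsection{Lines parallel to the $z$--axis}\label{ypencil}

Let $(f_i)$ be the type of $\cW_{(0,-1)}(y-\tau,U_B)$. In the complex (\ref{monad}) for this bundle, the cokernel of multiplication by $y-\tau$ is a sum of copies of $\cO(\beta)$. The kernel of the transposed multiplication is a sum of copies of $\cO(-\beta)$. The bundle is an extension of the first by the second, so $|f_i|\le\beta$.

Recall that $\cO(-1)$ has no cohomology. Twisting (\ref{monad}) by $\cO(-1)$ therefore shows that $H^0$ and $H^1$ of $\cW_{(0,-1)}(y-\tau,U_B)(-1)$ are the kernel and the cokernel of $\Phi_{(0,-1)}$. Twisting the complex for $z-\tau$ by $\cO(-2)$ shows that $\cW(z-\tau,U_B)(-2)$ has the same two cohomology groups. By (\ref{l1}), we get $\sum|f_i|=\sum|e_i-1|$. The Cauchy--Schwarz inequality gives $\sum|e_i|\le2\beta^2\gamma\sigma_B$, and so
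\begin{equation}\label{ftype}
\sum_if_i^2\le\beta\sum_i|e_i-1|\le2\beta^3\gamma\,\sigma_B+2\beta^3 .
\end{equation}

\subsection{Reducible curves}\label{reducible}

Put $M=n$. For nonnegative integers with $M_1+M_2=M$, consider the family $\ell=pq$, where $p=y-\tau^{M_1}$ and $q=z-\tau^{M_2}$. Multiplication by $\ell$ is the composition of multiplication by $p$ and by $q$. The mapping cones of two maps and of their composition form an exact triangle. In our case this is an exact sequence
\[
0\to\cW_{(0,-1)}(p,U_B)\to\cW(\ell,U_B)\to\cW(q,U_B)(M_1)\to0 .
\]
Up to the twist, the outer terms are pullbacks of the bundles just studied. Their types are $(M_1f_i)$ and $(M_2e_i+M_1)$. With $\theta=M_1/M$, we conclude from (\ref{ftype}) and $\sum e_i=0$ that
\[
\frac{\|\cW(\ell,U_B)\|^2}{2M^2}\le\theta^2\beta^3\gamma\,\sigma_B+(1-\theta)^2\beta^2\gamma^2\sigma_B^2+O(n^3).
\]
Choose $\theta$ within $1/n$ of $\sigma_B\gamma/(\beta+\sigma_B\gamma)$. The bound becomes
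\begin{equation}\label{halfbound}
\frac{\|\cW(\ell,U_B)\|^2}{2M^2}\le\beta^2\gamma^2\sigma_B^2\,\frac{b}{b+\sigma_Bc}+O(n^3).
\end{equation}
By semicontinuity, (\ref{halfbound}) holds on a nonempty Zariski open set of families of degree $M$ and bidegree $(1,1)$.

\subsection{Separating $B$ from $C$}\label{separate}

Interchanging the roles of $B$ and $C$ gives a number $\sigma_C\in[0,1]$ and the analogues of (\ref{sigmaB}) and (\ref{halfbound}) for $U_C$. The families of degree $M$ and bidegree $(1,1)$ form an irreducible variety. We may therefore fix one family $\ell$ that has a general member and satisfies both versions of (\ref{halfbound}). The spaces $U_B$ and $U_C$ have disjoint supports, so
\[
\cW(\ell,U_B\oplus U_C)=\cW(\ell,U_B)\oplus\cW(\ell,U_C).
\]

Label $Q$ by $t_w=\varepsilon y_w$ for $w\in B$ and $t_w=z_w$ for $w\in C$, and let $\varepsilon\to0^+$. The Lagrange weight of $w$ within $Q$ is $\varepsilon^{1-b}(\omega\lambda_w+o(1))$ for $w\in B$, where $\omega\neq0$ is a constant. For $w\in C$ it is $z_w^{-b}\lambda_w+o(1)$. With suitable square roots, the vector of $U_Q$ that comes from $t^i$ has entries
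\[
\varepsilon^{\,i-\beta+1/2}\bigl(\sqrt{\omega}\sqrt{\lambda_w}\,y_w^i+o(1)\bigr)\ \text{ on }B,\qquad
\sqrt{\lambda_w}\,z_w^{\,i-\beta}+o(1)\ \text{ on }C .
\]
After rescaling, the vectors with $i<\beta$ tend to a basis of $U_B$. Those with $\beta\le i<s$ tend to a basis of $U_C$. So $U_Q$ tends to $U_B\oplus U_C$ in the Grassmannian. By semicontinuity, for small $\varepsilon$,
\[
\|\cW(\ell,U_Q)\|^2\le\|\cW(\ell,U_B)\|^2+\|\cW(\ell,U_C)\|^2 .
\]
The right side of (\ref{halfbound}) increases with $\sigma_B$, and $\beta^2\gamma^2=b^2c^2/16$. Proposition~\ref{imbalance} follows, with $\sigma=\max\{\sigma_B,\sigma_C\}$. \qed

\subsection{Removing the error term: proof of Theorem~\ref{main}}\label{blowup}

Let $E=ab+bc+ca$. Add the inequalities for $\Cr_{AA}$, $\Cr_{AH}$ and $\Cr_{HH}$, and use $\xi^2-2\xi\eta\ge-\eta^2$. This gives
\[
\Cr(\dd)\ge\frac{E^2}{16}-\frac{b^2c^2}{16}\cdot\frac{bc\,\sigma^2(1-\sigma^2)}{(b+\sigma c)(c+\sigma b)}-O(n^3).
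\]
The last denominator equals $bc(1-\sigma)^2+\sigma(b+c)^2$, and $\sigma(1-\sigma^2)\le2/(3\sqrt3)$. Hence, for even $b,c\ge4$,
\begin{equation}\label{asymptotic}
\Cr(K_{a,b,c})\ge\frac{E^2}{16}-\frac{b^3c^3}{24\sqrt3\,(b+c)^2}-O(n^3).
\end{equation}

A standard blow--up construction removes both the error term and the restrictions on $b$ and $c$.

\begin{lemma}\label{twins}
Fix positive integers $a,b,c$, and put
\[
\Lambda=\tfrac12\bigl(a\,d(b+c)+b\,d(c+a)+c\,d(a+b)\bigr)+\tfrac14E .
\]
Then $\Cr(K_{ma,mb,mc})\le\bigl(\Cr(K_{a,b,c})+\Lambda+o(1)\bigr)m^4$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Start from an optimal drawing of $K_{a,b,c}$. Replace each edge by a thin ribbon carrying $m^2$ strands. Each old crossing becomes $m^4$ crossings.

Replace a vertex of degree $D$ by a small disk with $m$ copies of the vertex on a diameter. Attach $\floor{D/2}$ ribbons to one half--disk and the remaining ribbons to the other. Join the strands to the copies by segments, ordered so that strands of the same ribbon do not cross inside the disk. Given two copies and two ribbons in the same half--disk, exactly one of the two ways of matching them produces crossings. There are $d(D)$ such pairs of ribbons, so the disk contains $d(D)\binom m2m^2$ crossings.

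Along a ribbon, the strands must pass from their order at one end to their order at the other, and each pair need cross at most once. Given two copies at each end, exactly one of the two matchings crosses. Pairs of strands with a common end number $O(m^3)$. So each ribbon contributes $\binom m2^2+O(m^3)$ crossings. Adding the three kinds of crossings proves the lemma.
\end{proof}

Apply (\ref{asymptotic}) to $K_{ma,mb,mc}$ with $m$ even, divide by $m^4$, and let $m\to\infty$. By Lemma~\ref{twins}, all positive integers $a,b,c$ satisfy
\[
\Cr(K_{a,b,c})\ge\frac{E^2}{16}-\Lambda-\frac{b^3c^3}{24\sqrt3\,(b+c)^2}.
\]
Finally, substitute $d(r)=(r^2-2r+\epsilon_r)/4$ and $\floor{bc/2}=(bc-\epsilon_b\epsilon_c)/2$, and expand. The result is
\[
\frac{E^2}{16}-\Lambda=Z(a,b,c)-R(a,b,c)+\frac1{16}\sum\epsilon_b\epsilon_c\,(2a^2+2\epsilon_a-1),
\]
where the sum runs over the cyclic shifts. This sum is nonnegative, and Theorem~\ref{main} follows. \qed

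\section{Improved asymptotic ratios and exact values}\label{consequences}

We first fix two even parts $b$ and $c$ and let the third part grow. Theorem~\ref{main} then determines $\Cr(K_{a,b,c})$ up to an additive constant that depends only on $b$ and $c$. For $(b,c)=(6,2)$ and $(8,2)$, the middle term in the theorem is less than $1$. So for every even $n$,
\[
\Cr(K_{2,6,n})=12\,d(n)+6n,\qquad \Cr(K_{2,8,n})=20\,d(n)+12n .
\]
These two families lie outside the range recorded in~\cite{survey}.

Next let $a\ge b\ge c\to\infty$. Then $Z(a,b,c)=(1+o(1))E^2/16$ and $R(a,b,c)=o(E^2)$. Since $(b+c)^2\ge4bc$ and $E\ge3bc$, the middle term in Theorem~\ref{main} is at most $1/(54\sqrt3)<0.011$ times $E^2/16$.

When the parts are equal we can do slightly better, by letting each part play the role of $A$. Take optimal drawings of $K_{n,n,n}$ with $n$ even, and measure all counts in units of $n^4/16$. Pass to a subsequence along which all the quantities below converge. Let $3(1+x)$ be the limiting number of crossings whose two edges join the same pair of parts. Let $3(2+y)$ be the limiting number of the other crossings. The total is $9+3(x+y)$.

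Averaged over the three choices of $A$, the counts $\Cr_{HH}$, $\Cr_{AH}$ and $\Cr_{AA}$ are $1+x$, $4+2y$ and $4+2x+y$. Write $\langle\cdot\rangle$ for this average. In these units, Lemma~\ref{lower} and Proposition~\ref{imbalance} give
\[
\langle\sigma^2\rangle\le x,\qquad\langle\xi^2\rangle\le2x+y,\qquad -y\le\langle\xi\eta\rangle,\qquad\eta^2\le\frac{2\sigma^2}{1+\sigma}.
\]
Put $t=\sqrt x$. The function $u\mapsto2u/(1+\sqrt u)$ is increasing and concave, so $\langle\eta^2\rangle\le2t^2/(1+t)$.

Suppose that $x+y=-\rho$ with $\rho\ge0.03$. The Cauchy--Schwarz inequality gives $(t^2+\rho)^2(1+t)\le2t^2(t^2-\rho)$, that is,
\[
t^2\,(t^3-t^2+2\rho t+4\rho)+\rho^2(1+t)\le0 .
\]
This is impossible, because $t^3-t^2+0.06t+0.12>(t-0.64)^2(t+0.28)\ge0$. So the total exceeds $8.91$, whereas $Z(n,n,n)$ tends to $9$ in these units. Odd $n$ follows by monotonicity. We have proved the following.

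\begin{theorem}\label{ratios}
The crossing numbers of complete tripartite graphs satisfy
\[
\liminf_{\min\{a,b,c\}\to\infty}\frac{\Cr(K_{a,b,c})}{Z(a,b,c)}\ge0.989,\qquad
\liminf_{n\to\infty}\frac{\Cr(K_{n,n,n})}{Z(n,n,n)}\ge0.99 .
\]
\end{theorem}

The same bounds hold for the rectilinear crossing number, since straight--line drawings are a special case. For $K_{n,n,n}$ this improves the constant $0.973$ that Gethner {\em et al.}~\cite{Gethner} obtained with flag algebras.

We end with what is missing from a proof of (\ref{conj}). The imbalance of our bundle has one contribution from $U_B$ and one from $U_C$. We show that the crossings of $H$ in excess of $b^2c^2/16$ pay for either contribution, but not that they pay for both at once. The estimate
\[
\eta^2\le\Cr_{HH}-\frac{b^2c^2}{16}+O(n^3),
\]
together with Lemmas~\ref{lower} and~\ref{twins}, would prove (\ref{conj}) for all even $a,b,c$. Proposition~\ref{imbalance} gives it when $\sigma$ is $0$ or $1$. We have not been able to prove it in general.

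\end{document}
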